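\documentclass[10pt]{amsart}
\usepackage{amssymb,times,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\rst}{\mathord{\restriction}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\emp}{\emptyset}
\newcommand{\sbs}{\subseteq}
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent{\sc #1:} }{\mbox{}\hfill QED\par\medskip}

\begin{document}
\title{A Short Construction of Generalised $\Box$-Sequences in $L$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brickhill and Welch extended Jensen's theorem on $\Box$-sequences and weak compactness to the hierarchy of $\gamma$-stationary sets. We give a simpler proof of their result:

\smallskip
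\noindent{\bf Theorem} $(V=L)$ Suppose that $0<\gamma<\kappa$ and that $\kappa$ is regular, uncountable and not $\Pi^1_\gamma$-indescribable. Then every $\gamma$-stationary $A\sbs\kappa$ has a $\gamma$-stationary subset $E$ which is avoided by a $\Box^{<\gamma}$-sequence on $\kappa$.

\smallskip
The set $E$ is defined by a recursion like the one for $\diamondsuit$, and the structures used in the recursion supply clubs which already avoid $E$. For $\gamma\geq2$ we need only the basic theory of $L$ and global $\Box$. The case $\gamma=1$ is Jensen's theorem, which we quote.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the main theorem of Brickhill and Welch \cite{BW}. It belongs to a line of results showing that in $L$ stationary sets reflect only where indescribability requires them to. Jensen \cite{Je} proved the first: a regular uncountable cardinal of $L$ which is not weakly compact carries a coherent sequence of clubs avoiding a stationary set. Bagaria, Magidor and Sakai \cite{BMS} iterated stationary reflection finitely often and matched the resulting levels with $\Pi^1_n$-indescribability, and Bagaria \cite{Ba} continued this into the transfinite. Brickhill and Welch showed that at every level the failure of reflection is again witnessed by a coherent sequence, now made of generalised clubs \cite[Theorem 3.32]{BW}:

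\begin{thm*}[\ref{main}]
$(V=L)$ Suppose that $0<\gamma<\kappa$ and that $\kappa$ is regular, uncountable and not $\Pi^1_\gamma$-indescribable. Let $A\sbs\kappa$ be $\gamma$-stationary. Then some $\gamma$-stationary $E\sbs A$ is avoided by a $\Box^{<\gamma}$-sequence on $\kappa$. In particular $\kappa$ is not $\gamma$-reflecting.
\end{thm*}

They state it for $\Sigma^1_\gamma$-indescribable $\kappa$. Of that hypothesis we use only that $\kappa$ is regular and uncountable; that this suffices is also noted in \cite{BC}.

The proof in \cite{BW} first builds a coherent sequence from traces of $\Pi^1_\eta$-correct levels of $L$, choosing $\eta$ by a division into three cases. It then defines $E$ from that sequence, and builds a second sequence, refining the first, to avoid $E$. Finally it shows that $E$ is $\gamma$-stationary by means of an auxiliary set and a comparison of the traces of different levels. Bagaria and Cody \cite{BC} have recently given another proof, with infinitary formulae in place of games, on the way to an extension to $\gamma<\kappa^+$ which we do not consider. Their proof is also set up with $\Pi^1_\eta$-correct levels and the lemmas on traces from \cite{BW}.

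We make two changes. The main one is to define $E$ by recursion. At an inaccessible $\alpha<\kappa$ we consider two assertions: the $\Pi^1_\gamma$ statement that describes $\kappa$, and ``$E\cap\alpha$ is $\gamma$-stationary''. We go to the first suitably closed level of $L$ which refutes one of them, and we put $\alpha\in A$ into $E$ if that level refutes the second. The trace of this level then misses $E$. Roughly, if a point $\beta$ of the trace were in $E$, the club that put it there would extend to a club which contains $\beta$ and misses $E$. The same observation at $\kappa$ shows that $E$ is $\gamma$-stationary. So there is no second sequence and no auxiliary set, and we never compare the traces of two levels over the same ordinal.

The other change is to treat both assertions as positions in one kind of game, and to give the levels of $L$ a predicate for the positions that hold. No $\Pi^1_\eta$ formula is then evaluated inside a level. Universal formulae, the indescribability filters and their normality are replaced by one coding lemma.

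Several ingredients are borrowed. Least levels and their hulls go back to Jensen, and the recursion is modelled on his proof of $\diamondsuit$. From \cite{BW} we take the restriction to hulls with a correct collapse, the description of stationarity by a game, and the use of global $\Box$ and of non-reflecting sets to fill in the sequence. Proposition \ref{key} is related to the reduction of $\Sigma^1_1$ statements to the club filter in $L$; see for instance \cite{HK}.

Section 2 has the definitions and proves everything we need about $\gamma$-stationary sets and games. Section 3.1 contains the recursion and uses no fine structure. In Section 3.2 we assemble the sequence.

\subsection{Preliminaries and Notation}

We work in $ZFC$. If a set of inaccessibles is stationary in $\beta$ then $\beta$ is inaccessible, since a singular ordinal of uncountable cofinality has a club of singular ordinals.

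The following facts about $L$ are standard \cite{De}. For limit $\nu>\omega$, the ordering $<_L$ and the levels $L_\mu$ with $\mu<\nu$ are uniformly definable over $L_\nu$, and every elementary substructure of $L_\nu$ collapses to a limit level (condensation). If $V=L$ then $GCH$ holds, and for inaccessible $\alpha$ we have $V_\alpha=L_\alpha$ and $\mathcal P(V_\alpha)\sbs L_{\alpha^+}$.

We quote two theorems of Jensen, on which \cite{BW} also relies. The first is global $\Box$ (\cite{Je}; see also \cite{De,FK}).

\begin{thm}\label{global}
$(V=L)$ One can assign to each singular limit ordinal $\alpha$ a club $J_\alpha\sbs\alpha$ of order type less than $\alpha$, so that every limit point $\beta<\alpha$ of $J_\alpha$ is singular and satisfies $J_\beta=J_\alpha\cap\beta$.
\end{thm}

The second is the case $\gamma=1$ of the main theorem (\cite{Je}; see also \cite{BL}, and \cite[Theorem 1.1]{BC} for this formulation). We do not reprove it, and it plays no part in the proof for $\gamma\geq2$.

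\begin{thm}\label{jensen}
$(V=L)$ Let $\kappa$ be regular, uncountable and not weakly compact, and let $A\sbs\kappa$ be stationary. There are a stationary $E\sbs A$ and clubs $S_\alpha\sbs\alpha$, for limit $\alpha<\kappa$, such that $\beta\notin E$ and $S_\beta=S_\alpha\cap\beta$ whenever $\beta<\alpha$ is a limit point of $S_\alpha$.
\end{thm}

Theorem \ref{global} has a familiar consequence.

\begin{lem}\label{mahlo}
$(V=L)$ If $\alpha$ is regular, uncountable and not Mahlo, then some stationary subset of $\alpha$ is stationary in no $\delta<\alpha$.
\end{lem}
\begin{pf}
Take a club $D\sbs\alpha$ of singular limit ordinals. By Fodor's lemma the order type of $J_\beta$ is constant on some stationary $S\sbs D$. If $S$ were stationary in $\delta<\alpha$, then $\delta\in D$ and $S$ would contain two limit points $\beta<\beta'$ of $J_\delta$. But then $J_\beta$ is a proper initial segment of $J_{\beta'}$.
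\end{pf}

\section{Generalised stationarity and indescribability}

\subsection{Definitions and Basic Properties}

The next two definitions are those of \cite{BW}. In them $\alpha$ ranges over non-zero limit ordinals.

\begin{defn}
The following notions are defined together by recursion on $\eta$.
\begin{enumerate}
\item $S$ is \emph{$0$-stationary} in $\alpha$ if $S\cap\alpha$ is unbounded in $\alpha$. For $\eta>0$, $S$ is \emph{$\eta$-stationary} in $\alpha$ if, for each $\zeta<\eta$, $\alpha$ is $\zeta$-reflecting and $S$ meets every $\zeta$-club in $\alpha$.
\item $d_\eta(S)$ is the class of ordinals in which $S$ is $\eta$-stationary.
\item $C$ is \emph{$\eta$-closed} below $\alpha$ if $d_\eta(C)\cap\alpha\sbs C$. It is \emph{$\eta$-club} in $\alpha$ if also $C\sbs\alpha$ and $\alpha\in d_\eta(C)$.
\item $\alpha$ is \emph{$\eta$-reflecting} if $d_\eta(S)\cap d_\eta(T)\cap\alpha\neq\emp$ whenever $S$ and $T$ are $\eta$-stationary in $\alpha$.
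\end{enumerate}
\end{defn}

So $0$-club means club and $1$-stationary means stationary. For $\zeta<\eta$ we have $d_\eta(S)\sbs d_\zeta(S)$, and hence $\zeta$-closed sets are $\eta$-closed.

\begin{defn}
A \emph{$\Box^{<\gamma}$-sequence} on $\kappa$ assigns to each limit $\alpha<\kappa$ a pair $(S_\alpha,\rho_\alpha)$, where $\rho_\alpha<\gamma$ and $S_\alpha$ is $\rho_\alpha$-club in $\alpha$, so that
$$\beta\in d_{\rho_\alpha}(S_\alpha)\cap\alpha\quad\Longrightarrow\quad\rho_\beta=\rho_\alpha\ \text{ and }\ S_\beta=S_\alpha\cap\beta.$$
It \emph{avoids} $E$ if no such $\beta$ belongs to $E$.
\end{defn}

We need one fact about these notions. It is known from \cite{Ba} and \cite{BW}, and we include a proof.

\begin{lem}\label{meet}
Let $\zeta<\eta$. If $S$ is $\eta$-stationary and $T$ is $\zeta$-stationary in $\alpha$, then $S\cap d_\zeta(T)$ is $\eta$-stationary in $\alpha$. In particular so is $S\cap C$ for any $\zeta$-club $C$ in $\alpha$.
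\end{lem}
\begin{pf}
We use induction on $\eta$, for all $\alpha$ at once. First we check two things for each $\mu<\eta$.

(a) \emph{Every set $d_\mu(U)$ is $\mu$-closed.} This is clear for $\mu=0$. Let $\mu>0$, let $d_\mu(U)$ be $\mu$-stationary in $\beta$, and let $F$ be $\rho$-club in $\beta$ with $\rho<\mu$. By induction there is $\delta<\beta$ in $d_\mu(U)\cap d_\rho(F)$. Then $F\cap\delta$ is $\rho$-club in $\delta$, so it meets $U$. Thus $\beta\in d_\mu(U)$.

(b) \emph{If $U$ and $U'$ are $\mu$-stationary in $\alpha$, so is $d_\mu(U)\cap d_\mu(U')$.} Let $F$ be a final segment of $\alpha$ if $\mu=0$, and otherwise a $\rho$-club in $\alpha$ with $\rho<\mu$. Then $U\cap F$ is $\mu$-stationary in $\alpha$, by induction if $\mu>0$. As $\alpha$ is $\mu$-reflecting, some $\beta<\alpha$ lies in $d_\mu(U\cap F)\cap d_\mu(U')$, and $\beta\in F$ by closure.

Now let $C$ be $\xi$-club in $\alpha$ with $\xi<\eta$. Put $\mu=\max(\zeta,\xi)$ and $D=d_\zeta(T)\cap d_\xi(C)\cap\alpha$. By (a), $D$ is $\mu$-closed below $\alpha$. It is $\mu$-stationary in $\alpha$ by (b), together with the induction hypothesis if $\zeta\neq\xi$. So $S$ meets $D$, which is contained in $d_\zeta(T)\cap C$.
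\end{pf}

\begin{col}\label{pairs}
For $\eta>0$, a set $S\sbs\alpha$ is $\eta$-stationary in $\alpha$ iff it meets $d_\zeta(T_0)\cap d_\zeta(T_1)$ whenever $\zeta<\eta$ and $T_0,T_1$ are $\zeta$-stationary in $\alpha$.
\end{col}
\begin{pf}
For the forward direction apply Lemma \ref{meet} twice. Conversely, the condition makes $\alpha$ $\zeta$-reflecting, and taking $T_0=T_1$ shows that $S$ meets every $\zeta$-club.
\end{pf}

\subsection{Games and Positions}

Transfinite indescribability is defined in \cite{BW} by the games $G_\gamma(\alpha,\varphi,Z)$ of Sharpe and Welch \cite{SW}, where $Z\sbs\alpha$. Two players $\Sigma$ and $\Pi$ alternate, $\Sigma$ begins, and a player with no legal move loses. One player plays pairs $(\alpha_n,X_n)$, where $X_n\sbs\alpha$ and the ordinals $\alpha_1>\alpha_2>\cdots$ are odd and less than $\gamma$. The other plays sets $Y_n\sbs\alpha$, each time making $\varphi(\vec X,\vec Y,Z)$ true of the sets played so far. The pairs are played by $\Sigma$ if $\gamma$ is even, and by $\Pi$ if $\gamma$ is odd. The formula $\varphi$ is $\Delta_0$; all that matters here is that it is first order over $V_\alpha$ with codes for its arguments as predicates.

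A cardinal $\kappa$ is \emph{$\Pi^1_\gamma$-indescribable} if, whenever $\Pi$ wins $G_\gamma(\kappa,\varphi,Z)$, there is $\alpha<\kappa$ such that $\Pi$ wins $G_\gamma(\alpha,\varphi,Z\cap\alpha)$. (For $\gamma=0$ this always holds, which is why we assume $\gamma>0$.)

It is easier to work with games in which the two players have the same role.

\begin{defn}
A \emph{rule} is a first order formula $\theta(v)$ in the language with $\in$ and two unary predicates. Let $\alpha$ be inaccessible. A \emph{position at $\alpha$} is a triple $p=(\theta,\eta,X)$, where $\theta$ is a rule, $\eta<\alpha$ and $X\sbs V_\alpha$. Its \emph{rank} is $\eta$. A \emph{challenge} to $p$ is a position $(\theta,\zeta,Y)$ at $\alpha$ such that
$$\zeta<\eta\quad\text{and}\quad\la V_\alpha,\in,X,Y\ra\vDash\theta(\zeta).$$
By recursion on rank, $p$ \emph{holds} if no challenge to $p$ holds; otherwise it \emph{fails}. A challenge to $p$ which holds is a \emph{refutation} of $p$. For inaccessible $\beta$ with $\eta<\beta\leq\alpha$, we write $p\rst\beta$ for the position $(\theta,\eta,X\cap V_\beta)$ at $\beta$.
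\end{defn}

Positions of rank $0$ always hold. Note also that for $\eta\leq\gamma$, the position $(\theta,\eta,X)$ holds iff $(\theta,\gamma,X)$ has no refutation of rank less than $\eta$.

\begin{lem}\label{game}
Let $\kappa$ be inaccessible, $\gamma<\kappa$ and $Z\sbs\kappa$. For each $\varphi$ there is a position $p$ at $\kappa$ of rank $\gamma$ such that, for every inaccessible $\alpha\in(\gamma,\kappa]$, $p\rst\alpha$ holds iff $\Pi$ wins $G_\gamma(\alpha,\varphi,Z\cap\alpha)$.
\end{lem}
\begin{pf}
Give the empty run of the game rank $\gamma$. A move $(\alpha_n,X_n)$ changes the rank to $\alpha_n$. A move $Y_n$, which is always made at an odd rank, lowers it by one. Since the $\alpha_n$ are odd and decreasing, every move lowers the rank.

Code a run, together with $\gamma$ and $Z\cap\alpha$, as a subset of $V_\alpha$ by tagging its finitely many components. Let $\theta(\zeta)$ say that $Y$ codes a run of rank $\zeta$ which extends the run coded by $X$ by one legal move. By induction on $\eta$, if $X$ codes a run of rank $\eta$ then $(\theta,\eta,X)$ holds iff the player who is not to move has a winning strategy from there. Let $p$ be the position of the empty run at $\kappa$. Then $p\rst\alpha$ is that of the empty run at $\alpha$.
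\end{pf}

Write $S\oplus T$ for $(S\times\{0\})\cup(T\times\{1\})$.

\begin{lem}\label{sigma}
There is a rule $\sigma$ such that, for inaccessible $\alpha$, $0<\eta<\alpha$ and $S\sbs\alpha$, the refutations of $(\sigma,\eta,S\oplus S)$ are exactly the positions $(\sigma,\zeta,T_0\oplus T_1)$ where $\zeta<\eta$, the sets $T_0,T_1\sbs\alpha$ are $\zeta$-stationary in $\alpha$, and $S\cap d_\zeta(T_0)\cap d_\zeta(T_1)=\emp$. Hence $(\sigma,\eta,S\oplus S)$ holds iff $S$ is $\eta$-stationary in $\alpha$.
\end{lem}
\begin{pf}
Let $\sigma(\zeta)$ say that $X=S_0\oplus S_1$ and $Y=T_0\oplus T_1$, where $T_0,T_1$ are unbounded classes of ordinals and $d_\zeta(T_0)\cap d_\zeta(T_1)$ is disjoint from at least one of $S_0,S_1$. The operations $d_\zeta$ are computed correctly below $\alpha$ in $V_\alpha$. By Corollary \ref{pairs} and induction on $\zeta$, for unbounded $T_0,T_1\sbs\alpha$ the position $(\sigma,\zeta,T_0\oplus T_1)$ holds iff both sets are $\zeta$-stationary in $\alpha$. This identifies the refutations, and Corollary \ref{pairs} gives the last assertion.
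\end{pf}

\begin{lem}\label{conj}
Let $\eta<\alpha$, and let $\la q_\xi:\xi<\alpha\ra$ be positions at $\alpha$ of rank at most $\eta$, using finitely many rules in all. There is a position $r$ at $\alpha$ of rank $\eta$ such that, for every inaccessible $\beta\in(\eta,\alpha]$, $r\rst\beta$ holds iff $q_\xi\rst\beta$ holds for all $\xi<\beta$.
\end{lem}
\begin{pf}
Code a list of positions $(\theta_\xi,\eta_\xi,X_\xi)$ with the given rules by the set of all triples $(\xi,0,(\theta_\xi,\eta_\xi))$ and $(\xi,1,x)$ with $x\in X_\xi$. Let $\theta^*(\zeta)$ say that $Y$ codes a list with a single entry, which has rank $\zeta$ and challenges some entry of the list coded by $X$. This is first order because there are finitely many rules.

At any inaccessible, if $X$ codes a list with ranks at most $\eta$, then $(\theta^*,\eta,X)$ holds iff all the entries hold. Indeed, by induction on $\eta$, its refutations are just the one-entry lists formed from refutations of entries. Now let $X$ code $\la q_\xi:\xi<\alpha\ra$. Then $X\cap V_\beta$ codes $\la q_\xi\rst\beta:\xi<\beta\ra$, so $r=(\theta^*,\eta,X)$ is as required.
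\end{pf}

\section{Constructing $\Box^{<\gamma}$-sequences}

From now on we assume $V=L$.

\subsection{The Recursion and its Traces}

The induction on $\gamma$ is carried by the following statement. The clubs of the $\Box^{<\gamma}$-sequence will come out of its proof.

\begin{prop}\label{key}
Let $\kappa$ be inaccessible, let $\gamma<\kappa$, and let $A\sbs\kappa$ be a $\gamma$-stationary set of inaccessibles. Let $p$ be a position of rank $\gamma$ which holds at $\kappa$. Then there is a $\gamma$-stationary $E\sbs A\setminus(\gamma+1)$ such that $p\rst\alpha$ holds for every inaccessible $\alpha\in d_\gamma(E)\cap\kappa$.
\end{prop}

For $\gamma=0$ take $E=A$. So fix $\gamma>0$, and assume the proposition for all smaller ranks, at all inaccessibles and for all rules. Let $I$ be the set of inaccessibles in $(\gamma,\kappa]$. By Lemma \ref{meet} we may assume that $A\sbs I$. In the construction we consider only positions whose rule is $\sigma$ or the rule of $p$.

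\medskip
\emph{Constructing $E$}: We proceed by recursion on $\alpha\in I$. Given $E\cap\alpha$, put
$$p_\alpha=p\rst\alpha,\qquad e_\alpha=\big(\sigma,\gamma,(E\cap\alpha)\oplus(E\cap\alpha)\big).$$
Call $\alpha$ \emph{active} if at least one of $p_\alpha,e_\alpha$ fails. For active $\alpha$, let $\eta_\alpha<\gamma$ be the least rank of a refutation of either. Let $\nu_\alpha$ be the least limit ordinal $\nu>\alpha$ such that
\begin{enumerate}[label=(\roman*)]
\item $L_\nu$ contains $p_\alpha$, $e_\alpha$, and a refutation of rank $\eta_\alpha$ of one of them;
\item every position at $\alpha$ of rank at most $\eta_\alpha$ which lies in $L_\nu$ and fails has a refutation in $L_\nu$.
\end{enumerate}
Closing off in $\omega$ steps shows that $\nu_\alpha$ exists and is less than $\alpha^+$. Let $W_\alpha$ be the set of positions at $\alpha$ of rank at most $\eta_\alpha$ which lie in $L_{\nu_\alpha}$ and hold. Form the structure
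$$M_\alpha=\la L_{\nu_\alpha},\in,W_\alpha,\alpha,\eta_\alpha,p_\alpha,e_\alpha\ra,$$
with one predicate and four constants. We declare that
\begin{equation}
\alpha\in E\quad\Longleftrightarrow\quad\alpha\in A,\ \alpha\text{ is active, and }W_\alpha\text{ contains a challenge to }e_\alpha.\tag{$*$}
\end{equation}
This completes the recursion.

\medskip
For active $\alpha$ and $\beta<\alpha$, let $H^\alpha_\beta\prec M_\alpha$ consist of the elements definable in $M_\alpha$ from parameters in $\beta$. These hulls have size less than $\alpha$ and increase continuously with $\beta$, so
$$D_\alpha=\{\beta\in(\gamma,\alpha):H^\alpha_\beta\cap\alpha=\beta\}$$
is club in $\alpha$. The \emph{trace} of $M_\alpha$ is
$$C_\alpha=\{\beta\in D_\alpha\cap I:\ q\rst\beta\text{ holds for every }q\in W_\alpha\cap H^\alpha_\beta\}.$$
If $\eta_\alpha=0$ then simply $C_\alpha=D_\alpha\cap I$. The next three lemmas show that traces cohere and avoid $E$, that they are closed, and that they are large.

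\begin{lem}\label{cohere}
Let $\alpha$ be active and $\beta\in C_\alpha$. Then $\beta$ is active and $H^\alpha_\beta$ collapses to $M_\beta$. Moreover $\eta_\beta=\eta_\alpha$, $C_\beta=C_\alpha\cap\beta$ and $\beta\notin E$.
\end{lem}
\begin{pf}
Write $H=H^\alpha_\beta$ and $\eta=\eta_\alpha$. By condensation $H$ collapses to a limit level $L_\nu$; let $j:L_\nu\to H$ be the inverse of the collapse. The $<_L$-enumeration of $V_\alpha$ maps $\beta$ onto $V_\beta$, so $H\cap V_\alpha=V_\beta$. Hence $j$ fixes $V_\beta$ pointwise, $j(\beta)=\alpha$ and $j(V_\beta)=V_\alpha$. Each position $q\in H$ at $\alpha$ therefore collapses to $q\rst\beta$, and every position at $\beta$ in $L_\nu$ arises in this way. In particular $p_\alpha,e_\alpha$ collapse to $p_\beta,e_\beta$. By elementarity, challenges collapse to challenges.

Let $q\in H$ be a position of rank at most $\eta$. If $q\in W_\alpha$ then $q\rst\beta$ holds, since $\beta\in C_\alpha$. If $q\notin W_\alpha$, then by (ii) and elementarity $q$ has a challenge $r\in W_\alpha\cap H$, and $r\rst\beta$ refutes $q\rst\beta$. So $W_\alpha\cap H$ collapses to the set of those positions at $\beta$ of rank at most $\eta$ which lie in $L_\nu$ and hold.

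Lower the ranks of $p_\alpha$ and $e_\alpha$ to $\eta$. The two resulting positions lie in $H$, and they hold by the minimality of $\eta$. So their restrictions to $\beta$ hold, which means that $p_\beta$ and $e_\beta$ have no refutation of rank less than $\eta$. By (i) and elementarity, one of them has a refutation of rank $\eta$. Thus $\beta$ is active and $\eta_\beta=\eta$.

Using the predicate $W_\alpha$, a first order sentence of $M_\alpha$ says that the universe satisfies (i) and (ii) and that no earlier limit level above $\alpha$ does. This sentence is true in the collapse, whose predicate we have just shown to be correct. So $\nu=\nu_\beta$ and the collapse is $M_\beta$.

For $\delta<\beta$ we now have $H^\alpha_\delta=j[H^\beta_\delta]$. As $j$ is the identity on $\beta$, this gives $D_\beta=D_\alpha\cap\beta$. Also $j(q)\rst\delta=q\rst\delta$ for $q\in W_\beta$ and $\delta\in I\cap\beta$, and so $C_\beta=C_\alpha\cap\beta$.

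Finally, suppose that $\beta\in E$. By $(*)$ some $r\in W_\beta$ refutes $e_\beta$. Then $j(r)=(\sigma,\zeta,T_0\oplus T_1)$ refutes $e_\alpha$, so by Lemma \ref{sigma}
$$E\cap\alpha\cap d_\zeta(T_0)\cap d_\zeta(T_1)=\emp.$$
But $r=j(r)\rst\beta$, so by the same lemma $T_0$ and $T_1$ are $\zeta$-stationary in $\beta$. This puts $\beta$ in the displayed set, a contradiction.
\end{pf}

\begin{lem}\label{closed}
Let $\alpha$ be active and $\eta=\max(\eta_\alpha,1)$. Then $C_\alpha$ is $\eta$-closed below $\alpha$.
\end{lem}
\begin{pf}
Suppose that $C_\alpha$ is $\eta$-stationary in $\beta<\alpha$. Then $\beta\in D_\alpha\cap I$. Let $q\in W_\alpha\cap H^\alpha_\beta$. By continuity of the hulls, $q\rst\delta$ holds for all sufficiently large $\delta\in C_\alpha\cap\beta$.

Suppose that $q\rst\beta$ has a refutation $r$, of rank $\zeta<\eta_\alpha$ say. Apply the induction hypothesis at $\beta$ to $r$ and the set $C_\alpha\cap\beta$. We obtain a $\zeta$-stationary $F\sbs\beta$ such that $r\rst\delta$ holds for all inaccessible $\delta\in d_\zeta(F)\cap\beta$. By Lemma \ref{meet}, $C_\alpha\cap d_\zeta(F)$ is stationary in $\beta$. Being a challenge is first order over $V_\beta$, so $r\rst\delta$ challenges $q\rst\delta$ for all inaccessible $\delta$ in some club of $\beta$. Hence $r\rst\delta$ refutes $q\rst\delta$ for arbitrarily large $\delta\in C_\alpha\cap\beta$, a contradiction. So $q\rst\beta$ holds, and $\beta\in C_\alpha$.
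\end{pf}

\begin{lem}\label{large}
Let $\alpha$ be active with $\eta=\eta_\alpha>0$. Then $E$ is $\eta$-stationary in $\alpha$, and every $B\sbs E\cap\alpha$ which is $\eta$-stationary in $\alpha$ has a subset $F$, also $\eta$-stationary in $\alpha$, with $d_\eta(F)\cap\alpha\sbs C_\alpha$.
\end{lem}
\begin{pf}
The first assertion follows from Lemma \ref{sigma}, since $e_\alpha$ has no refutation of rank less than $\eta$. For the second, list $W_\alpha$ as $\la q_\xi:\xi<\alpha\ra$ and take $r$ as in Lemma \ref{conj}. Then $r$ has rank $\eta<\gamma$ and holds at $\alpha$. Choose a club $D\sbs D_\alpha$ such that $W_\alpha\cap H^\alpha_\beta\sbs\{q_\xi:\xi<\beta\}$ for all $\beta\in D$. Apply the induction hypothesis at $\alpha$ to $r$ and $B\cap D$, obtaining an $\eta$-stationary $F\sbs B\cap D$. If $\beta\in d_\eta(F)\cap\alpha$, then $\beta\in D\cap I$ and $r\rst\beta$ holds. So $q_\xi\rst\beta$ holds for all $\xi<\beta$, and $\beta\in C_\alpha$.
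\end{pf}

\begin{pf}[Proof of Proposition \ref{key}]
If $\alpha$ is active, then every $S\sbs I\cap\alpha$ which is $\gamma$-stationary in $\alpha$ meets $C_\alpha$. For $\eta_\alpha=0$ this is because $C_\alpha=D_\alpha\cap I$. Otherwise it follows from Lemmas \ref{large} and \ref{meet}.

Let $\alpha\in d_\gamma(E)\cap\kappa$ be inaccessible. If $\alpha$ were active then $E$ would meet $C_\alpha$, contrary to Lemma \ref{cohere}. So $p\rst\alpha$ holds.

Suppose that $E$ is not $\gamma$-stationary in $\kappa$. Then $e_\kappa$ fails and $\kappa$ is active. Since $p$ holds, (i) shows that $W_\kappa$ contains a challenge to $e_\kappa$. Choose $\beta\in A\cap C_\kappa$. By Lemma \ref{cohere}, $\beta$ is active and $M_\beta$ is elementarily equivalent to $M_\kappa$, so $W_\beta$ contains a challenge to $e_\beta$. Then $\beta\in E$ by $(*)$, again contrary to Lemma \ref{cohere}.
\end{pf}

This completes the induction, so Lemmas \ref{cohere}--\ref{large} now hold for every $\gamma>0$.

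\subsection{The Main Result}

\begin{thm}\label{main}
$(V=L)$ Suppose that $0<\gamma<\kappa$ and that $\kappa$ is regular, uncountable and not $\Pi^1_\gamma$-indescribable. Let $A\sbs\kappa$ be $\gamma$-stationary. Then some $\gamma$-stationary $E\sbs A$ is avoided by a $\Box^{<\gamma}$-sequence on $\kappa$. In particular $\kappa$ is not $\gamma$-reflecting.
\end{thm}
\begin{pf}
The last assertion follows from the rest: by Lemma \ref{meet}, if $E$ were $\gamma$-stationary in some $\alpha<\kappa$, it would meet $d_{\rho_\alpha}(S_\alpha)\cap\alpha$.

That $\Pi$ wins $G_1$ is an ordinary $\Pi^1_1$ statement. So for $\gamma=1$ the cardinal $\kappa$ is not weakly compact, and Theorem \ref{jensen} applies.

Let $\gamma\geq2$. As $A$ is $\gamma$-stationary, $\kappa$ is $1$-reflecting, and hence Mahlo by Lemma \ref{mahlo}. The inaccessibles then form a $1$-club in $\kappa$, so by Lemma \ref{meet} we may assume that $A$ consists of inaccessibles. Lemma \ref{game} gives a position $p$ of rank $\gamma$ which holds at $\kappa$, while $p\rst\alpha$ fails for every inaccessible $\alpha\in(\gamma,\kappa)$. Carry out the construction of Section 3.1 for $p$ and $A$. It yields a $\gamma$-stationary $E\sbs A$, and every $\alpha\in I\cap\kappa$ is active.

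Put $\tau=\gamma+\omega$, which is below every member of $I$. We define $(S_\alpha,\rho_\alpha)$ for limit $\alpha<\kappa$.

\smallskip
\textbf{Case 1}: $\alpha\leq\tau$ or $\alpha$ is singular. Let $\rho_\alpha=0$. Let $S_\alpha=\alpha$ if $\alpha\leq\tau$, and $S_\alpha=J_\alpha\setminus\tau$ otherwise. A limit point $\beta<\alpha$ of $S_\alpha$ falls under the same alternative, so $S_\beta=S_\alpha\cap\beta$. Also $\beta\notin E$, because $E\sbs I$.

\smallskip
\textbf{Case 2}: $\alpha\in I$ and $C_\alpha$ is $\max(\eta_\alpha,1)$-stationary in $\alpha$. Let $S_\alpha=C_\alpha$ and $\rho_\alpha=\max(\eta_\alpha,1)<\gamma$. By Lemma \ref{closed}, $S_\alpha$ is $\rho_\alpha$-club. If $\beta\in d_{\rho_\alpha}(S_\alpha)\cap\alpha$ then $\beta\in C_\alpha$, so Lemma \ref{cohere} gives $\beta\notin E$, $\eta_\beta=\eta_\alpha$ and $C_\beta=C_\alpha\cap\beta$. Hence $\beta$ is also in Case 2, with $\rho_\beta=\rho_\alpha$ and $S_\beta=S_\alpha\cap\beta$.

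\smallskip
\textbf{Case 3}: $\alpha$ is any other regular cardinal above $\tau$. It is enough to find $\rho_\alpha<\gamma$ and a $\rho_\alpha$-stationary $S_\alpha\sbs\alpha$ with $d_{\rho_\alpha}(S_\alpha)\cap\alpha=\emp$, for then closure, coherence and avoidance are vacuous at $\alpha$. If $\alpha$ is not Mahlo, Lemma \ref{mahlo} provides such a set with $\rho_\alpha=1$.

Suppose that $\alpha$ is Mahlo. Then $D_\alpha\cap I$ is stationary in $\alpha$. As we are not in Case 2, it follows that $\eta=\eta_\alpha>0$ and that $C_\alpha$ is not $\eta$-stationary in $\alpha$. By Lemma \ref{large}, $E$ is $\eta$-stationary in $\alpha$, so $\alpha$ is $\zeta$-reflecting for all $\zeta<\eta$. Hence for some $\zeta<\eta$ there is a $\zeta$-club $K\sbs\alpha$ disjoint from $C_\alpha$. The set $E\cap K$ is $\eta$-stationary in $\alpha$ by Lemma \ref{meet}, and Lemma \ref{large} gives an $\eta$-stationary $F\sbs E\cap K$ with
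$$d_\eta(F)\cap\alpha\sbs C_\alpha\cap K=\emp.$$
Let $S_\alpha=F$ and $\rho_\alpha=\eta$.

\smallskip
The pairs $(S_\alpha,\rho_\alpha)$ form a $\Box^{<\gamma}$-sequence on $\kappa$ which avoids $E$.
\end{pf}

\begin{rem}
The games enter only through Lemma \ref{game}, so the proof also applies to the $\Pi^1_\gamma$ sentences of \cite{Ba} used in \cite{BC}, with subsets of $V_\kappa$ as parameters. For $\eta>0$, a $\Pi^1_\eta$ sentence in that sense is a conjunction of sentences $\forall\vec X\,\neg\psi$, where $\psi$ is $\Pi^1_\zeta$ for some $\zeta<\eta$. Let a position code a sentence and its parameters. A challenge chooses a conjunct and values for $\vec X$, and passes to $\psi$ at rank $\zeta$. When $\zeta=0$ it must also supply a satisfaction relation showing that $\psi$ is true. By induction, a position of positive rank holds iff its sentence is true, and this takes the place of Lemma \ref{game}.
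\end{rem}

\end{document}
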